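\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\risk}{\mathfrak M}
\newcommand{\ee}{\mathfrak e}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\tr}{\operatorname{Tr}}

\title{Minimax Rates for Sparse Linear Cyclic Causal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

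\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a linear Gaussian causal model with feedback, on $p$ variables with in-degree at most $d$, from $n$ interventional observations. We determine the minimax risk in squared Frobenius norm up to factors that depend only on the stability margin. For the best choice of interventions it is $p\wedge pd\log(ep/d)/n$ for every $n$, and it is attained in polynomial time with $O(\log p)$ experiments. For an arbitrary identifying system of interventions, once the sample size passes an explicit threshold, it is given by a formula in the Hamming distances between the intervention patterns of the variables. We also show that this formula can fail below the threshold. These results close the gap between the upper and lower bounds of H\"utter and Rigollet.
\end{abstract}

\section{Introduction}

Linear structural equation models describe systems whose variables act on one another. A random vector $X\in\R^p$ is assumed to solve
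\[
X=B^*X+Z,\qquad Z\sim\cN(0,I),
\]
where $B^*_{ij}$ is the direct effect of $X_j$ on $X_i$. If the graph of $B^*$ has cycles, the law of $X$ does not determine $B^*$ in general, and one has to intervene by randomizing some of the variables. Hyttinen, Eberhardt and Hoyer \cite{HEH12} showed that a \emph{completely separating} system of experiments suffices. This means that for every ordered pair $(i,j)$, some experiment randomizes $X_j$ but not $X_i$. They also proposed a moment estimator, called LLC.

H\"utter and Rigollet \cite{HR20} began the finite-sample theory. Suppose that $B^*$ has in-degree at most $d$, that $\|B^*\|_\op\le1-\eta$, and that $n$ observations are divided equally among $E$ completely separating experiments. Their main theorem states that a non-convex two-step likelihood estimator satisfies, with probability $1-\delta$,
\begin{equation}\label{eq:HR}
\|\hat B-B^*\|_F^2\lesssim\frac{pdE^2\log(pE/\delta)}{\eta^8n},
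\end{equation}
under a condition that requires at least $n\gtrsim p^4d^2E^3\log(pE/\delta)$. Write $\ell=\log(ep/d)$. For $n\gtrsim pdE^2\ell$ they prove a lower bound of order $pdE\ell/(\kappa n)$, where $\kappa$ is the largest number of experiments that separate an ordered pair. The two bounds differ by a factor of at least $\kappa E$, and neither covers $n\le p$.

In this paper we prove the following.
\begin{itemize}
\item The bound \eqref{eq:HR} improves to $pdE\log(ep/(d\eta))/(\eta^4n)$, with no condition on $n$ (Theorem~\ref{thm:sieve}). A polynomial-time estimator has risk $O(pdE\ell/(\eta^2n))$ once $n\ge C_\eta pE$ (Theorem~\ref{thm:iht}).
\item For the best system of experiments, the minimax risk is of order $p\wedge pd\ell/n$ for all $n$, $p$ and $d$. It is attained in polynomial time with $O_\eta(\log p)$ experiments (Corollary~\ref{cor:best}).
\item For every system that identifies $B^*$, completely separating or not, the minimax risk lies between $cR$ and $C\eta^{-2}R$ for an explicit function $R$ of the design, provided that $n$ is large enough (Corollary~\ref{cor:exact}). In the setting above, $n\ge C_\eta E(p\vee E)d\ell$ suffices.
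\item The factor $\eta^{-2}$ cannot be improved, and the condition on the sample size cannot simply be dropped (Propositions~\ref{prop:eta} and~\ref{prop:fail}).
\end{itemize}

\subsection{Related work}

To our knowledge, the bounds of \cite{HR20} are the best available for this problem. We use two ideas from that paper: antisymmetric perturbations for lower bounds, and the change of variables $H\mapsto H(I-B)^{-1}$ for comparing concentration matrices. Evaluating the latter at the midpoint of two parameters makes the comparison exact and global, and this is the starting point of our analysis.

The choice of experiments is studied in \cite{HEH13}. For shift interventions, \cite{RHPM15} gives an identifiability criterion analogous to our Proposition~\ref{prop:id}. Recently, \cite{OHP26} found the sample complexity of recovering the strongly connected components of a non-Gaussian cyclic model from observational data, which is a different target. That sparsity can identify a Gaussian model without interventions was observed in \cite{AR18}, and a worst-case form of this effect underlies Proposition~\ref{prop:fail}.

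Our rate $R$ is a sum of risks of sparse sequence models with unequal variances, for which see \cite{CR13}. Our estimators adapt known principles: likelihood maximization over a net \cite{BC91,Zha06}, estimation by pairwise tests \cite{Bir06,BBS17}, and iterative hard thresholding \cite{BD09}. The last is applied to the moment equations of \cite{HEH12}, which form a sparse instrumental variable problem in the sense of \cite{GR11}.

\subsection{Structure of the paper}

Section~\ref{sec:model} describes the model and defines $R$. Section~\ref{sec:results} contains the lower bounds and the upper bounds for three estimators. Section~\ref{sec:examples} gives examples and the limits of the results. The proofs are in Appendices~\ref{app:id}--\ref{app:limits}, and Appendix~\ref{app:tech} collects general lemmas.

\subsection{Notation}

The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ are absolute, while $c_\eta,C_\eta$ depend only on $\eta$. They may change from line to line. We write $\ee_i$ for the canonical vectors, $\|x\|$ for the Euclidean norm, and $\|x\|_{(s)}$ for the largest Euclidean norm of at most $s$ coordinates of $x$. Matrices carry the trace inner product. Throughout,
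\[
\ell=\log(ep/d),\qquad \cH=pd\ell .
\]

\section{Model and assumptions}\label{sec:model}

\begin{assumption}[Structure matrix]
Let $1\le d\le p-1$ and $\eta\in(0,1/2]$. The matrix $B^*$ belongs to the set $\cB$ of $p\times p$ matrices with zero diagonal, at most $d$ nonzero entries in each row, and operator norm at most $1-\eta$.
\end{assumption}

\begin{assumption}[Interventions]
A \emph{design} is a fixed list of sets $\cJ_1,\dots,\cJ_n\subseteq[p]$. The distinct sets in the list are the \emph{experiments}. We denote by $J_t$ the coordinate projection onto $\cJ_t$, and put $U_t=I-J_t$.
\end{assumption}

\begin{assumption}[Noise]
We observe $X_t=(I-U_tB^*)^{-1}Z_t$ for $t\in[n]$, where the $Z_t\sim\cN(0,I)$ are independent.
\end{assumption}

These assumptions are in force throughout. They are those of \cite{HR20}, except that we require neither complete separation nor equal sample sizes. The minimax risk of a design is
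\[
\risk=\inf_{\hat B}\sup_{B^*\in\cB}\E\|\hat B-B^*\|_F^2 .
\]

For $\|B\|_\op\le1-\eta$, put $L=I-B$, $A=L^{-1}$, $L_t=I-U_tB=U_tL+J_t$ and $A_t=L_t^{-1}$. Then $\|L\|_\op,\|L_t\|_\op\le2$, $\|A\|_\op,\|A_t\|_\op\le1/\eta$, and $J_tA_t=J_t$. The concentration and covariance matrices of the $t$th observation are
\[
\Theta_t(B)=L^\top U_tL+J_t,\qquad \Sigma_t(B)=\Theta_t(B)^{-1}.
\]

The design enters our bounds through the counts
\[
m_i=|\{t:i\notin\cJ_t\}|,\qquad N_{ij}=|\{t:i\notin\cJ_t,\ j\in\cJ_t\}|,\qquad D_{ij}=N_{ij}+N_{ji}.
\]
Thus $D_{ij}$ is the Hamming distance between the intervention patterns of $i$ and $j$. For $i\ne j$, the effective sample size for the entry $B^*_{ij}$ is
\[
w_{ij}=m_i\wedge D_{ij}\ \ge N_{ij}.
\]
We set $w=\min_{i\ne j}w_{ij}$ and $w_{ii}=m_i$. In the setting of \cite{HR20}, $w\ge n/E$ and $\max D_{ij}\le2\kappa n/E$.

\begin{proposition}\label{prop:id}
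A design identifies every $B^*\in\cB$ if and only if $w>0$, that is, if and only if the sets $\{t:i\notin\cJ_t\}$, $i\in[p]$, are nonempty and distinct. In particular, $\lceil\log_2(p+1)\rceil$ experiments are necessary and sufficient.
\end{proposition}

For a vector $a$ with positive entries, define
\begin{equation}\label{eq:Psi}
\Psi(a)=\int_0^\infty\Big(d\wedge\sum_je^{-\lambda a_j}\Big)\,\mathrm d\lambda=\min_{\lambda\ge0}\Big\{d\lambda+\sum_j\frac{e^{-\lambda a_j}}{a_j}\Big\}.
\end{equation}
The two expressions agree because the sum in the integrand decreases in $\lambda$. The function $\Psi$ is decreasing, homogeneous of degree $-1$, and satisfies $\Psi(a\wedge a')\le\Psi(a)+\Psi(a')$. For $a\in\R^{p-1}$,
\begin{equation}\label{eq:Psibounds}
\frac1{\min_ja_j}\le\Psi(a)\le\frac{d\log(e(p-1)/d)}{\min_ja_j}\le\frac{d\ell}{\min_ja_j},
\end{equation}
and the middle inequality is an equality for constant $a$. Writing $w_{i\cdot}=(w_{ij})_{j\ne i}$, and similarly for $N$ and $D$, the \emph{rate of the design} is
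\[
R=\sum_{i=1}^p\Psi(w_{i\cdot}).
\]

\section{Main results}\label{sec:results}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
(i) For every design,
\[
\risk\gtrsim p\,\min\Big\{1,\ \frac{d\ell}{\max_{i,j}D_{ij}},\ \sqrt{\frac{d\ell}n}\Big\}\ge p\wedge\frac{pd\ell}n .
\]
(ii) If $w\ge d\ell\,(d\vee n/w)$, then $\risk\gtrsim R$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part (i) gives the lower bound of \cite{HR20} as soon as $n\ge d\ell E^2/\kappa^2$, which is weaker than their condition by a factor $p\kappa^2$.

\subsection{Upper bounds for a sieve likelihood estimator}

\subsubsection{The estimator}

Define the pseudometric $\rho$ on $\cB$ by
\[
\rho(B_0,B_1)^2=\sum_t\|\Theta_t(B_0)-\Theta_t(B_1)\|_F^2 .
\]
Let $\cN$ be a maximal subset of $\cB$ whose points are at mutual $\rho$-distance greater than $\eta^2\sqrt{\cH}$. Let $\hat B_{\rm sv}$ maximize the likelihood over $\cN$.

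\subsubsection{Statistical performance}

Let $\mu$ be the smallest eigenvalue of the $p\times p$ matrix with entries $|\{t:i,j\notin\cJ_t\}|$.

\begin{theorem}\label{thm:sieve}
For every design,
\[
\E\|\hat B_{\rm sv}-B^*\|_F^2\lesssim p\wedge\frac{pd\log(ep/(d\eta))}{\eta^4w\vee\mu}.
\]
For $\delta\in(0,1)$, the same bound holds for $\|\hat B_{\rm sv}-B^*\|_F^2$ with probability $1-\delta$ if $\eta^{-2}\log(1/\delta)$ is added to the numerator.
\end{theorem}

The proof is in Appendix~\ref{app:sieve}. Taking $w\ge n/E$ improves \eqref{eq:HR} by a factor of at least $E$ and removes its condition on $n$. For fixed $\eta$, the bound matches Theorem~\ref{thm:lower}(i) at all sample sizes whenever $w\asymp n$.

\subsection{Upper bounds for a min--max estimator}

\subsubsection{The estimator}

Theorem~\ref{thm:sieve} charges every entry of $B^*$ the smallest effective sample size. To reach $R$, we weight the entries individually. Assume $w>0$, and define linear maps on $\R^{p\times p}$ by
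\[
\cS_t(G)=U_tG+G^\top U_t,\qquad \mathcal I=\sum_t\cS_t^*\cS_t,\qquad \Phi_t=\cS_t\mathcal I^{-1},
\]
where $\cS_t^*$ is the adjoint. Lemma~\ref{lem:mid} shows that $\mathcal I$ is invertible. Given $B_0$ and $B_1$, write $\bar L=I-(B_0+B_1)/2$ and $\bar A=\bar L^{-1}$. For a matrix $K$, let
\[
V_t(K;B_0,B_1)=\Theta_t(B_0)\,\bar A\,\Phi\,\bar A^\top\,\Theta_t(B_1)-J_t\bar A\,\Phi\,\bar A^\top J_t,\qquad\text{where }\Phi=\Phi_t(K\bar L^\top).
\]
The evidence for $B_1$ against $B_0$ is measured by
\[
T(B_0,B_1)=\sum_t\big\langle V_t(B_1-B_0;B_0,B_1),\ X_tX_t^\top-\Sigma_t(B_0)\big\rangle .
\]
This statistic is centered under $B_0$. It is built so that $T(B_0,B_1)+T(B_1,B_0)=\|B_1-B_0\|_F^2$ for all data. The estimator is
\[
\hat B_{\rm mm}\in\operatorname*{argmin}_{B_0\in\cB}\ \max_{B_1\in\cB}\Big\{T(B_0,B_1)-\tfrac14\|B_1-B_0\|_F^2\Big\}.
\]

\subsubsection{Statistical performance}

\begin{theorem}\label{thm:mm}
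If $w\ge C_\eta pd\ell$, then $\E\|\hat B_{\rm mm}-B^*\|_F^2\lesssim\eta^{-2}R$.
\end{theorem}

The proof is in Appendix~\ref{app:mm}. Together with Theorem~\ref{thm:lower}(ii), it gives the minimax rate of every identifying design.

\begin{corollary}\label{cor:exact}
If $w\ge C_\eta\,d\ell\,(p\vee n/w)$, then
\[
cR\le\risk\le C\eta^{-2}R .
\]
\end{corollary}

\subsection{Upper bounds for an iterative LLC estimator}

\subsubsection{The estimator}

We do not know how to compute the two preceding estimators efficiently. The next one runs in polynomial time and treats each row separately. Fix $i$, and let $b^*\in\R^{p-1}$ be the $i$th row of $B^*$ without its diagonal entry. For a set $S$ of observations with $i\notin\cJ_t$, let
\[
\hat M_S=\sum_{t\in S}J_tX_tX_t^\top,\qquad \hat y_S=\sum_{t\in S}J_tX_tX_{t,i},
\]
with the $i$th row and column deleted. Let $H_d$ keep the $d$ coordinates of largest modulus and set the others to zero. Given a matrix $P$, start from $b^0=0$ and perform $\lceil\log_2n\rceil$ steps of
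\begin{equation}\label{eq:iht}
b^{k+1}=H_d\big(b^k+P(\hat y_S-\hat M_Sb^k)\big).
\end{equation}
The projection of the last iterate onto the unit ball is the $i$th row of $\hat B_{\rm it}$. We use two versions.
\begin{itemize}
\item[(a)] Each experiment has an even number of observations. Those with $i\notin\cJ_t$ are split into $S$ and $S'$ by halving each experiment, and $P=\hat M_{S'}^{-1}$ (or $P=0$ if this matrix is singular).
\item[(b)] The set $S$ consists of all $t$ with $i\notin\cJ_t$, and $P=I/m_i$.
\end{itemize}

\subsubsection{Statistical performance}

\begin{theorem}\label{thm:iht}
(a) If $\min_{i\ne j}N_{ij}\ge C_\eta p$, then version (a) satisfies
\[
\E\|\hat B_{\rm it}-B^*\|_F^2\lesssim\eta^{-2}\sum_i\Psi(N_{i\cdot})\le\frac{pd\ell}{\eta^2\min_{i\ne j}N_{ij}} .
\]
(b) If $N_{ij}\ge(1-\eta^2/256)\,m_i>0$ for all $i\ne j$, then version (b) satisfies
\[
\E\|\hat B_{\rm it}-B^*\|_F^2\le C_\eta\sum_i\Big(1\wedge\frac{d\ell}{m_i}\Big).
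\]
\end{theorem}

When $N_{ij}\asymp N_{ji}$ for all pairs, we have $N_{ij}\asymp w_{ij}$, and the bound in (a) is of order $\eta^{-2}R$. Part (b) settles the problem for an experimenter who can choose the design.

\begin{corollary}\label{cor:best}
For all $n$, $p$ and $d$,
\[
c\,\Big(p\wedge\frac{pd\ell}n\Big)\le\min_{\text{designs}}\risk\le C_\eta\Big(p\wedge\frac{pd\ell}n\Big).
\]
The upper bound is attained in polynomial time, by a design with $O(\eta^{-4}\log p)$ experiments.
\end{corollary}

Both statements are proved in Appendix~\ref{app:iht}.

\section{Examples and limitations}\label{sec:examples}

\paragraph{Single-node experiments.} If each variable is randomized alone in $n/p$ observations, then $w_{ij}\asymp n/p$ and $R\asymp p^2d\ell/n$. The bound \eqref{eq:HR} is of order $p^3d\log(p)/n$. Here $\mu\ge n/p$, so by Theorem~\ref{thm:sieve} the risk depends at most logarithmically on $\eta$.

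\paragraph{Binary experiments.} Label the variables by $\{0,1\}^q$, where $p=2^q\ge4$. Use equally often the $2q$ experiments that randomize all variables with a given value of a given bit. Then $w_{ij}\asymp D_{ij}$ and $\sum_{j\ne i}e^{-\lambda D_{ij}}=(1+e^{-\lambda n/q})^q-1$. This sum equals $d$ at $\lambda_0=-(q/n)\log((d+1)^{1/q}-1)$. By convexity of $y\mapsto(1+y)^q$, its integral beyond $\lambda_0$ is at most $dq/n$. Hence, for $d\le\sqrt p$,
\[
R\asymp\frac{pd\log p}n\,\log\Big(\frac{e\log p}{\log(d+1)}\Big).
\]
For bounded $d$ the minimax rate is therefore $p\log p\,\log\log p/n$. The bounds of \cite{HR20} are $p\log p/n$ and $p\log^3p/n$, so neither is sharp. In both examples the rate is attained by Theorem~\ref{thm:iht}(a).

\paragraph{Dependence on $\eta$.} The factor $\eta^{-2}$ in Theorems~\ref{thm:mm} and~\ref{thm:iht}(a) is optimal.

\begin{proposition}\label{prop:eta}
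For $p=4$ and $d=3$, there is a completely separating system of four experiments such that, with equal sample sizes, $N_{ij}\asymp n$ for all $i\ne j$ and $\risk\gtrsim\eta^{-2}R$ for all $n\ge\eta^{-4}$.
\end{proposition}

\paragraph{Small samples.} Corollaries~\ref{cor:exact} and~\ref{cor:best} suggest that $\risk$ is of order $\sum_i1\wedge\Psi(w_{i\cdot})$ for every design and every $n$. This is false.

\begin{proposition}\label{prop:fail}
For every $\eta\in(0,1/2]$ and $\delta>0$, there are $p$, $d$ and a completely separating design such that $\Psi(w_{i\cdot})\ge1$ for all $i$, but $\risk\le\delta p$.
\end{proposition}

The design has a very large observational part. This reveals $L^\top L$, and a matrix has few sparse factorizations of this form. We do not determine the minimax risk of an arbitrary design below the threshold of Corollary~\ref{cor:exact}, and we do not claim that the threshold is optimal.

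\appendix

\section{Identifiability and the midpoint identity}\label{app:id}

\begin{lemma}\label{lem:mid}
Let $B_0,B_1\in\cB$ and $K=B_1-B_0$, with $\bar L$ and $\bar A$ as above. Then, for every $G\in\R^{p\times p}$,
\begin{gather}
\Theta_t(B_0)-\Theta_t(B_1)=\bar L^\top U_tK+K^\top U_t\bar L=\bar L^\top\cS_t(K\bar A)\,\bar L,\label{eq:mid}\\
\langle G,\mathcal IG\rangle=\sum_t\|\cS_t(G)\|_F^2\ge\frac12\sum_{i,j}w_{ij}G_{ij}^2,\label{eq:info}\\
(\eta^4w/8\vee2\mu)\,\|K\|_F^2\le\rho(B_0,B_1)^2\le16n\|K\|_F^2.\label{eq:rho}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $I-B_0=\bar L+K/2$ and $I-B_1=\bar L-K/2$ gives \eqref{eq:mid}.

The $(i,i)$ entries contribute $4m_iG_{ii}^2$ to the sum over $t$ in \eqref{eq:info}. For $i\ne j$, put $x=G_{ij}$ and $y=G_{ji}$. The entries $(i,j)$ and $(j,i)$ each contribute
\[
q=N_{ij}x^2+N_{ji}y^2+(m_i-N_{ij})(x+y)^2 .
\]
Since $y^2+(x+y)^2\ge x^2/2$, we get $q\ge\big(N_{ij}+\frac12(N_{ji}\wedge(m_i-N_{ij}))\big)x^2\ge w_{ij}x^2/2$. By symmetry, $q\ge w_{ji}y^2/2$. This proves \eqref{eq:info}.

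As $\|\bar A\|_\op\le1/\eta$ and $\|\bar L\|_\op\le2$, these two facts give the upper bound in \eqref{eq:rho} and the lower bound $\eta^4w/8$. Finally, let $l_i$ and $k_i$ be the rows of $\bar L$ and $K$, as column vectors. Then \eqref{eq:mid} equals $\sum_{i\notin\cJ_t}W_i$ with $W_i=l_ik_i^\top+k_il_i^\top$. Hence $\rho^2\ge\mu\sum_i\|W_i\|_F^2$, and $\|W_i\|_F^2\ge2\|l_i\|^2\|k_i\|^2\ge2\|k_i\|^2$ because $\bar L_{ii}=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
If $w>0$, then \eqref{eq:rho} gives identifiability. If $m_i=0$, the $i$th row of $B^*$ has no effect on the data. If $D_{ij}=0$, then by \eqref{eq:mid} the matrices $\pm\frac12(\ee_i\ee_j^\top-\ee_j\ee_i^\top)$ give the same law. A set of $E$ experiments has $2^E-1$ nonempty subsets, which gives the last claim.
\end{proof}

\section{Proof of lower bounds}\label{app:lower}

All matrices in this appendix have operator norm at most $1/2$. By Lemma~\ref{lem:div}, the Kullback--Leibler divergence between the corresponding laws is at most $8\rho^2$.

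\subsection{Proof of Theorem~\ref{thm:lower}(i)}

Let $\bar D=\max D_{ij}$ and $\beta^2=c_0\min\{1,d\ell/\bar D,\sqrt{d\ell/n}\}$, for a small absolute constant $c_0$. If $p<240$, the matrices $\pm\beta(\ee_1\ee_2^\top-\ee_2\ee_1^\top)$ satisfy $\rho^2=8\beta^2D_{12}$, and the two-point method gives the claim.

Otherwise, put $s=d\wedge\lfloor p/240\rfloor$, $k=\lfloor p/(2s)\rfloor\ge120$ and $h=s^2k$. Then $sk\asymp p$ and $h\log k\asymp\cH$. Consider the matrices $Q$ made of $s\times s$ blocks, each of which is a $k\times k$ permutation matrix. Each has $h$ ones. A uniform permutation matrix contains $r$ prescribed ones with probability at most $(k-r)!/k!\le(e/k)^r$. So a uniform $Q$ shares at least $h/2$ ones with a fixed $Q'$ with probability at most $2^h(e/k)^{h/2}\le k^{-h/4}$. Choosing greedily, we find at least $k^{h/4}$ such matrices, any two of which share fewer than $h/2$ ones.

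Each $Q$ describes an $s$-regular bipartite graph. By \cite[Theorem 5.3]{MSS15}, the edges of an $s$-regular graph, $s\ge2$, can be signed so that all eigenvalues are at most $2\sqrt{s-1}$. A bipartite graph has symmetric spectrum. So each $Q$ has a signing $\tilde Q$ with $\|\tilde Q\|_\op\le2\sqrt s$, which is also true for $s=1$. Set
\[
B=\frac\beta{\sqrt s}\begin{pmatrix}0&\tilde Q\\-\tilde Q^\top&0\end{pmatrix},
\]
padded with zeros. Then $\|B\|_\op\le2\beta$, $B\in\cB$ and $\|B\|_F^2\le\beta^2p$. Any two of these matrices are at squared distance at least $2\beta^2sk$. Since $\Theta_t(B)-I=-\cS_t(B)+B^\top U_tB$ and $B$ is antisymmetric,
\[
\rho(B,0)^2\le2\sum_{i,j}D_{ij}B_{ij}^2+2n\|B\|_\op^2\|B\|_F^2\le2p\beta^2(\bar D+4n\beta^2)\lesssim c_0\cH .
\]
For small $c_0$, Fano's method \cite[Theorem 2.5]{Tsy09} gives $\risk\gtrsim\beta^2p$. The second inequality in the theorem follows from $\bar D\le n$.\qed

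\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

We use two families of elementary matrices $F$. The first consists of $F=\ee_i\ee_j^\top$ for $i\ne j$, with $n_F=m_i$. The second consists of $F=\ee_i\ee_j^\top-\ee_j\ee_i^\top$ for $i<j$, with $n_F=D_{ij}$. In both cases $\sum_t\|\cS_t(F)\|_F^2=2n_F$ and $n_F\ge w$. A \emph{line} is a row or a column.

\begin{lemma}\label{lem:bayes}
Assume $w\ge d\ell(d\vee n/w)$ and fix one of the two families. Let $\pi_F\in(0,1]$ satisfy $\log(e/\pi_F)/n_F\le3\ell/w$. Suppose that, for each line, the weights $\pi_F$ of the matrices $F$ that are nonzero on it sum to at most $d$. Then
\[
\risk\gtrsim\sum_F\pi_F\log(e/\pi_F)/n_F .
\]
\end{lemma}

\begin{proof}
Let $a_F^2=c_0\log(e/\pi_F)/n_F$ and $B=\sum_F\omega_Fa_FF$ with $\omega_F\in\{0,1\}$. Call $\omega$ admissible if every line of $B$ has at most $d$ nonzero entries. For admissible $\omega$ and small $c_0$, we have $\|B\|_\op\le d\max a_F\le1/2$, so $B\in\cB$. Moreover, each row has squared norm at most $3c_0d\ell/w\le3c_0w/n$.

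Suppose that $B$ and $B+a_FF$ are both admissible, with midpoint $\bar B$. By \eqref{eq:mid}, their concentration matrices differ by $a_F(\cS_t(F)-\bar B^\top U_tF-F^\top U_t\bar B)$. The bound on the rows gives $\|F^\top U_t\bar B\|_F^2\le6c_0w/n$, so $\rho^2\lesssim a_F^2n_F$. Let $p_0$ and $p_1$ be the densities of the data under $B$ and $B+a_FF$. For small $c_0$, we get $\KL(p_1|p_0)\le\frac12\log(e/\pi_F)$. Since $\E_1(\log(p_1/p_0))_+\le\KL(p_1|p_0)+1/e$, Markov's inequality yields
\begin{equation}\label{eq:markov}
\p_1(p_1/p_0\le8/\pi_F)\ge1/2 .
\end{equation}

Put on the admissible $\omega$ the prior proportional to $\prod_F(\pi_F/8)^{\omega_F}$. Call $F$ \emph{free} if setting $\omega_F=1$ gives an admissible vector. This event depends only on the other coordinates. Given these, $\omega_F=0$ if $F$ is not free, and $\omega_F=1$ has odds $\pi_F/8$ if it is. In particular $\p(\omega_F=1)\le\pi_F/8$, so each line has at most $d/8$ nonzero entries in expectation. As $F$ meets at most four lines, it is free with probability at least $1/2$.

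Condition on the other coordinates, with $F$ free, and let $q\ge\pi_F/9$ be the conditional probability that $\omega_F=1$. By \eqref{eq:markov}, the Bayes risk on the entries of $F$ is at least
\[
\frac{a_F^2}4\int(1-q)p_0\wedge qp_1\ge\frac{a_F^2q}8 .
\]
Different $F$ have disjoint entries, so these bounds add up.
\end{proof}

For the first family, the choice $\pi_F=d/(p-1)$ gives $\risk\gtrsim\sum_i\Psi(m_i,\dots,m_i)$. By subadditivity of $\Psi$, it remains to prove $\risk\gtrsim\sum_i\Psi(D_{i\cdot})$.

For the second family, minimize over $\lambda\in[0,\infty)^p$ the function
\[
d\sum_i\lambda_i+\sum_{i<j}\frac{\pi_{ij}}{D_{ij}},\qquad\text{where }\pi_{ij}=e^{-(\lambda_i+\lambda_j)D_{ij}},
\]
and call the minimum $\mathcal V$. At the minimizer, $\sum_{j\ne i}\pi_{ij}\le d$, with equality if $\lambda_i>0$. In that case $d\le pe^{-\lambda_iw}$, so always $\lambda_i\le\ell/w$. Therefore
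\[
\log(e/\pi_{ij})/D_{ij}=1/D_{ij}+\lambda_i+\lambda_j\le3\ell/w .
\]
Lemma~\ref{lem:bayes} applies and gives $\risk\gtrsim\sum_{i<j}\pi_{ij}(1/D_{ij}+\lambda_i+\lambda_j)=\mathcal V$.

To compare $\mathcal V$ with $\Psi$, we use that $D$ is a metric. For $s>0$, let $V_s=\{i:\lambda_i\le s\}$. If $j\notin V_s$ and $k$ is a point of $V_s$ nearest to $j$, then $D_{ik}\le2D_{ij}$ for all $i\in V_s$. Hence
\[
\sum_{i\in V_s}e^{-4sD_{ij}}\le1+\sum_{i\in V_s\setminus\{k\}}\pi_{ik}\le1+d .
\]
It follows that
\[
\sum_i\Big(d\wedge\sum_{j\ne i}e^{-4sD_{ij}}\Big)\le(2d+1)\,|V_s^c|+2\sum_{i<j,\ i,j\in V_s}e^{-4sD_{ij}} .
\]
Integrating over $s$ gives
\[
\frac14\sum_i\Psi(D_{i\cdot})\le(2d+1)\sum_i\lambda_i+\frac12\sum_{i<j}\frac{\pi_{ij}}{D_{ij}}\le3\mathcal V.\tag*{\qed}
\]

\section{Proof of upper bounds for the sieve estimator}\label{app:sieve}

Put $r=\eta^2\sqrt\cH$. The following local entropy bound does not depend on the design. Its proof is Dudley's random separation argument \cite{Dud78}.

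\begin{lemma}\label{lem:entropy}
For $x\ge r$, the number of $B\in\cN$ with $\rho(B,B^*)\le x$ is at most $e^{\cH}(ex/r)^{Cpd}$.
\end{lemma}

\begin{proof}
There are at most $e^\cH$ ways to choose $d$ positions in each row. Fix one, and let $M\ge2$ be the number of points in question that are supported there. On this support, $\theta(B)=(\Theta_t(B)-\Theta_t(B^*))_t$ is a quadratic map of $k=pd$ variables.

Let $g$ be a standard Gaussian vector, and put $f(B)=\langle g,(\theta(B),x)\rangle$. For two of our points $B\ne B'$, we have $\|\theta(B)\|,\|\theta(B')\|\le x$ and $\|\theta(B)-\theta(B')\|>r$. So the angle between $(\theta(B),x)$ and $(\theta(B'),x)$ is at least $r/(2x)$, and $f(B),f(B')$ have opposite signs with probability at least $r/(2\pi x)$. By a union bound, there are $s=k+\lceil4\pi(x/r)\log M\rceil$ realizations of $f$ that give the $M$ points distinct sign vectors.

By Warren's theorem \cite[Theorem 3]{War68}, $s\ge k$ polynomials of degree at most two in $k$ variables take at most $(8es/k)^k$ sign vectors in $\{\pm\}^s$. Thus $y=(\log M)/k$ satisfies $y\le\log(8e(2+4\pi xy/r))$, which implies $y\lesssim\log(ex/r)$.
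\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Let $\Lambda(B)$ be the log-likelihood ratio of $B$ against $B^*$, and write $\rho(B)=\rho(B,B^*)$. For every $B_0\in\cN$,
\begin{equation}\label{eq:basic}
\frac{\Lambda(B_0)}2+\frac{\rho(\hat B_{\rm sv})^2}{512}\le\log\sum_{B\in\cN}e^{\Lambda(B)/2+\rho(B)^2/512}.
\end{equation}
Lemma~\ref{lem:div} gives $\E e^{\Lambda(B)/2}\le e^{-\rho(B)^2/256}$ and $-\E\Lambda(B_0)\le\eta^{-4}\rho(B_0)^2/2$. By Jensen's inequality,
\begin{equation}\label{eq:oracle}
\frac{\E\rho(\hat B_{\rm sv})^2}{512}\le\frac{\rho(B_0)^2}{4\eta^4}+\log\sum_{B\in\cN}e^{-\rho(B)^2/512}.
\end{equation}
By maximality of $\cN$, we can choose $B_0$ with $\rho(B_0)\le r$. Split the sum into the shells $j\cH\le\rho^2<(j+1)\cH$. By Lemma~\ref{lem:entropy}, it is at most
\[
\sum_{j\ge0}e^{\cH}\big(e\eta^{-2}\sqrt{j+1}\big)^{Cpd}e^{-j\cH/512}\le\exp\big(C'pd\log(ep/(d\eta))\big).
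\]
The bound in expectation follows from \eqref{eq:rho} and the trivial bound $\|\hat B_{\rm sv}-B^*\|_F^2\le4p$.

For the deviation bound, apply Markov's inequality to the sum in \eqref{eq:basic}. Also, $-\Lambda(B_0)$ has mean at most $\cH/2$. Up to a constant, it equals $\sum_tZ_t^\top Q_tZ_t$ with $\sum_t\|Q_t\|_F^2\le\cH$ and $\|Q_t\|_\op\le2\eta^{-2}$. By Lemma~\ref{lem:hw}, it is $O(\cH+\eta^{-2}\log(4/\delta))$ with probability $1-\delta/2$. Finally, $\eta^{-2}\log 4$ can be absorbed in the deviation term when $\delta\le1/2$, and for $\delta>1/2$ the claim follows from the bound in expectation.
\end{proof}

\section{Proof of upper bounds for the min--max estimator}\label{app:mm}

Write $\|W\|_*^2=\sum_{i,j}W_{ij}^2/w_{ij}\le\|W\|_F^2/w$. By \eqref{eq:info}, we have $\langle W,\mathcal I^{-1}W\rangle\le2\|W\|_*^2$ and $\mathcal I^{-1}\preceq2/w$. Therefore
\begin{equation}\label{eq:Phi}
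\sum_t\langle\Phi_t(W),\cS_t(G)\rangle=\langle W,G\rangle,\qquad\sum_t\|\Phi_t(W)\|_F^2\le2\|W\|_*^2,\qquad\|\Phi_t(W)\|_F\le\frac{4\|W\|_*}{\sqrt w}.
\end{equation}

\paragraph{Step 1, basic inequality.}
Let $K=B_1-B_0$, and abbreviate $\Theta_k=\Theta_t(B_k)$ and $\Sigma_k=\Sigma_t(B_k)$. The matrices $\Phi_t(W)$ are symmetric, so $V_t(-K;B_1,B_0)=-V_t(K;B_0,B_1)^\top$. Moreover, $J_t\Sigma_kJ_t=J_t$ and $\Theta_0(\Sigma_1-\Sigma_0)\Theta_1=\Theta_0-\Theta_1$. With \eqref{eq:mid} and \eqref{eq:Phi}, this gives
\begin{align*}
T(B_0,B_1)+T(B_1,B_0)&=\sum_t\langle V_t(K;B_0,B_1),\Sigma_1-\Sigma_0\rangle\\
&=\sum_t\langle\Phi_t(K\bar L^\top),\cS_t(K\bar A)\rangle=\langle K\bar L^\top,K\bar A\rangle=\|K\|_F^2 .
\end{align*}
Let $S(B_0)$ be the maximum in the definition of $\hat B_{\rm mm}$. Applying the identity to $\hat B_{\rm mm}$ and $B^*$ gives $\frac12\|\hat B_{\rm mm}-B^*\|_F^2\le S(\hat B_{\rm mm})+S(B^*)$, and so
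\begin{equation}\label{eq:S}
\|\hat B_{\rm mm}-B^*\|_F^2\le4S(B^*).
\end{equation}
Define the random matrix $\Xi(B)$ by requiring, for all $K$,
\[
\langle K,\Xi(B)\rangle=\sum_t\langle V_t(K;B^*,B),X_tX_t^\top-\Sigma_t(B^*)\rangle .
\]
Then $T(B^*,B^*+K)=\langle K,\Xi(B^*+K)\rangle$.

\paragraph{Step 2, remainder term.}
We claim that, with probability at least $1-Ce^{-c_\eta w}$,
\begin{equation}\label{eq:rem}
\langle K,\Xi(B^*+K)-\Xi(B^*)\rangle\le\tfrac18\|K\|_F^2\qquad\text{whenever }B^*+K\in\cB .
\end{equation}
Let $\mathcal T$ be the set of pairs $(B,v)$ of matrices with $2d$-sparse rows, $\|B\|_\op\le1-\eta$ and $\|v\|_F\le1$. Put
\[
Y(B,v)=\frac{\mathrm d}{\mathrm ds}\langle v,\Xi(B+sv)\rangle\Big|_{s=0}.
\]
By the mean value theorem, it suffices to show that $\sup_{\mathcal T}Y\le1/8$. Equip $\mathcal T$ with the distance $\Delta=\|B-B'\|_\op+\|v-v'\|_F$. Counting supports and using a volume bound on each, we obtain $2^{-j}$-nets of size at most $e^{C(j+1)\cH}$ for $j\ge0$.

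We have $Y=\sum_t\langle\dot V_t,X_tX_t^\top-\Sigma_t(B^*)\rangle$. By the product rule, $\dot V_t$ is a sum of a bounded number of terms $P_t\,\Phi_t(vQ)\,P_t'$, in which $Q$ does not depend on $t$. Here $P_t$, $P_t'$ and $Q$ are polynomials of bounded degree in $B^*,B,v,\bar A,U_t$ and their transposes. In operator norm they are bounded by $C_\eta$ and $C_\eta$-Lipschitz on $\mathcal T$; for $\bar A$, this is the resolvent identity. By \eqref{eq:Phi}, at two points of $\mathcal T$ at distance $\Delta$,
\[
\sum_t\|\dot V_t-\dot V_t'\|_F^2\le C_\eta\Delta^2/w,\qquad\max_t\|\dot V_t-\dot V_t'\|_F\le C_\eta\Delta/w .
\]
By Lemma~\ref{lem:hw}, the increment of $Y$ exceeds $C_\eta\Delta(\sqrt{u/w}+u/w)$ with probability at most $2e^{-u}$.

Chain along the nets, starting from $Y(B^*,0)=0$ and using the level $(j+1)u$ for the links at scale $2^{-j}$. For $u\ge C\cH$, this gives $\sup_{\mathcal T}|Y|\le C_\eta(\sqrt{u/w}+u/w)$ with probability at least $1-Ce^{-u/2}$. Taking $u=c_\eta w$, which the hypothesis allows, proves the claim.

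Write $\Xi=\Xi(B^*)$. Since $K$ has $2d$-sparse rows, on the event \eqref{eq:rem} we have
\begin{equation}\label{eq:lin}
S(B^*)\le\sup_K\Big\{\langle K,\Xi\rangle-\tfrac18\|K\|_F^2\Big\}\le2\sum_i\|\Xi_{i,:}\|_{(2d)}^2 .
\end{equation}

\paragraph{Step 3, linear term.}
Now $L$ and $A$ refer to $B^*$. We have $A^\top\Theta_t(B^*)X_t=(U_t+J_tA)^\top Z_t$ and $J_tX_t=J_tZ_t$. Hence, with $\Phi=\Phi_t(KL^\top)$,
\[
X_t^\top V_t(K;B^*,B^*)X_t=Z_t^\top\big(U_t\Phi U_t+U_t\Phi A^\top J_t+J_tA\Phi U_t\big)Z_t .
\]
The matrix in parentheses has Frobenius norm at most $3\|\Phi\|_F/\eta$. For $K=\ee_i\ee_k^\top$ we have $\|KL^\top\|_*^2=s_{ik}^2:=\sum_jL_{jk}^2/w_{ij}$. By \eqref{eq:Phi} and Lemma~\ref{lem:hw},
\[
\p\big(|\Xi_{ik}|>C_1\eta^{-1}s_{ik}(\sqrt u+u/\sqrt w)\big)\le2e^{-u}.
\]
Let $\Omega$ be the event that $|\Xi_{ik}|\le2C_1\eta^{-1}s_{ik}\sqrt w$ for all $i,k$. Its probability is at least $1-2p^2e^{-w}$. For every $u>0$, the variable $|\Xi_{ik}|\mathbf 1_\Omega$ exceeds $2C_1\eta^{-1}s_{ik}\sqrt u$ with probability at most $2e^{-u}$. Lemma~\ref{lem:top} with $\Gamma=L^\top/2$, together with \eqref{eq:Psibounds}, gives
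\[
\E\big[\|\Xi_{i,:}\|_{(2d)}^2\mathbf 1_\Omega\big]\lesssim\eta^{-2}\big(\Psi(w_{i\cdot})+1/m_i\big)\le2\eta^{-2}\Psi(w_{i\cdot}).
\]
Combine this with \eqref{eq:S} and \eqref{eq:lin}. The loss never exceeds $4p$, so the two exceptional events contribute at most $4p(2p^2e^{-w}+Ce^{-c_\eta w})\le1/w\le R$. This proves Theorem~\ref{thm:mm}.\qed

\section{Proof of upper bounds for the iterative LLC estimator}\label{app:iht}

\subsection{Proof of Theorem~\ref{thm:iht}}

Fix $i$, and identify $\R^{p-1}$ with the vectors of $\R^p$ whose $i$th coordinate is zero. The matrices $L$, $A$ and $A_t$ refer to $B^*$. We have
\[
\hat y_S=\hat M_Sb^*+\xi,\qquad\xi=\sum_{t\in S}J_tZ_tZ_{t,i},\qquad M:=\E\hat M_S=\sum_{t\in S}J_tA_t^\top,
\]
where the $i$th row and column are again deleted. Given $(Z_{t,i})_{t\in S}$, the vector $\xi$ is centered Gaussian with covariance $\sum_{t\in S}Z_{t,i}^2J_t$. By Lemma~\ref{lem:hw}, for fixed $v$ and $h$, with probability at least $1-2e^{-u}$,
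\begin{equation}\label{eq:fluct}
|v^\top(\hat M_S-M)h|\lesssim\eta^{-1}\|h\|\Big[\Big(u\sum_{t\in S}\|J_tv\|^2\Big)^{1/2}+u\|v\|\Big].
\end{equation}

For every $y$, we have $\|H_d(y)-b^*\|\le2\|y-b^*\|_{(2d)}$. Indeed, on the union of the two supports, $H_d(y)$ is at least as close to $y$ as $b^*$ is. Suppose that
\begin{equation}\label{eq:contr}
\|(P\hat M_S-I)h\|_{(2d)}\le\|h\|/4\qquad\text{for all $2d$-sparse }h .
\end{equation}
Then \eqref{eq:iht} gives $\|b^{k+1}-b^*\|\le\frac12\|b^k-b^*\|+2\|P\xi\|_{(2d)}$. So the final error is at most $1/n+4\|P\xi\|_{(2d)}$. In all cases it is at most $2$. It remains to verify \eqref{eq:contr} and to bound $P\xi$.

\paragraph{Version (a).}
Let $N=\operatorname{diag}(N_{i\cdot})$ and $\nu=\min_{j\ne i}N_{ij}$, so that $\sum_{t\in S}J_t=N/2$. Given $h$, put $g=A^\top h\in\R^p$ and $x=A_tJ_tg$. Then $U_tLx=0$ and $J_tx=J_tg$, so
\[
g^\top J_tA_t^\top h=(Lx)^\top g=(Lx)^\top x\ge\eta\|x\|^2\ge\eta\|J_tg\|^2 .
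\]
Let $g_{-i}$ be $g$ without its $i$th coordinate. Summing over $t\in S$ and applying Cauchy--Schwarz gives $\|N^{-1/2}Mh\|\ge\frac\eta2\|N^{1/2}g_{-i}\|$. Since $h=L^\top g$ and $h_i=0$, we have $g_i=\sum_{k\ne i}B^*_{ki}g_k$. Thus $h=\Gamma g_{-i}$ for an invertible matrix $\Gamma$ with $\|\Gamma\|_\op\le3$. So all singular values of $N^{-1/2}M\Gamma N^{-1/2}$ are at least $\eta/2$.

Apply \eqref{eq:fluct} with $u=c_\eta\nu$, with $h$ and $N^{1/2}v$ ranging over $1/4$-nets of the sphere. As $\nu\ge C_\eta p$, with probability at least $1-Ce^{-c_\eta\nu}$,
\[
\|N^{-1/2}(\hat M-M)\|_\op\le\eta\sqrt\nu/96\qquad\text{for both }\hat M=\hat M_S\text{ and }\hat M=\hat M_{S'} .
\]
The bound for $S'$ shows that $Q=N^{-1/2}\hat M_{S'}\Gamma N^{-1/2}$ satisfies $\|Q^{-1}\|_\op\le4/\eta$, and
\[
P=\Gamma N^{-1/2}Q^{-1}N^{-1/2}.
\]
The two bounds together give
\[
\|P\hat M_S-I\|_\op=\|P(\hat M_S-\hat M_{S'})\|_\op\le\frac{12}{\eta\sqrt\nu}\cdot\frac{\eta\sqrt\nu}{48}=\frac14,
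\]
which implies \eqref{eq:contr}.

With probability at least $1-pe^{-c\nu}$, we have $\sum_{t\in S}Z_{t,i}^2J_t\preceq N$. Condition on $(Z_{t,i})_{t\in S}$ and on the observations in $S'$, and suppose that this inequality and the bound for $S'$ hold. Then $(P\xi)_k$ is centered Gaussian with variance at most $16\eta^{-2}\sum_j\Gamma_{kj}^2/N_{ij}$. By Lemma~\ref{lem:top}, the conditional expectation of $\|P\xi\|_{(2d)}^2$ is $O(\eta^{-2}\Psi(N_{i\cdot}))$. The exceptional events and the term $1/n^2$ contribute $O(1/\nu)$, and $1/\nu\le\Psi(N_{i\cdot})$. Summing over $i$ proves (a).

\paragraph{Version (b).}
We may assume $m_i\ge C_\eta d\ell$, since otherwise the trivial bound suffices. From $L_t^\top A_t^\top=I$ and $J_tA_tU_t=0$, we obtain
\[
J_tA_t^\top-I=-L^\top U_tA_t^\top U_t .
\]
By hypothesis, the average of $\|U_th\|^2$ over $t\in S$ is at most $\eta^2\|h\|^2/256$. Hence $\|(M/m_i-I)h\|\le\|h\|/8$.

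Apply \eqref{eq:fluct} with $u=c_\eta m_i$ on $1/4$-nets of the $2d$-sparse unit vectors, which have $e^{Cd\ell}$ points. With probability at least $1-Ce^{-c_\eta m_i}$, we get $\|(\hat M_S-M)h\|_{(2d)}\le m_i\|h\|/8$ for all $2d$-sparse $h$, and \eqref{eq:contr} follows. Lemma~\ref{lem:top}, applied given $(Z_{t,i})_{t\in S}$, yields $\E\|\xi/m_i\|_{(2d)}^2\lesssim d\ell/m_i$. The exceptional event contributes at most $C_\eta/m_i$.\qed

\subsection{Proof of Corollary~\ref{cor:best}}

The lower bound is Theorem~\ref{thm:lower}(i). Let $q=\lceil512/\eta^2\rceil$ and $k=\lceil6q\log p\rceil$. Two independent uniform words in $[q]^k$ agree in more than $2k/q$ places with probability at most $e^{-k/(3q)}\le p^{-2}$. So there are words $c_1,\dots,c_p$, any two of which agree in at most $2k/q$ places.

For $(s,a)\in[k]\times[q]$, take the experiment that randomizes all $i$ with $c_i(s)\ne a$. If $n\ge qk$, run each of these $\lfloor n/(qk)\rfloor$ times and ignore any remaining observations. Then $m_i\ge n/(2q)$ and $m_i-N_{ij}\le2m_i/q$, so Theorem~\ref{thm:iht}(b) applies. If $n<qk$, then $n\le C_\eta d\ell$ and the estimator $\hat B=0$ suffices.\qed

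\section{Proofs for Section~\ref{sec:examples}}\label{app:limits}

\subsection{Proof of Proposition~\ref{prop:eta}}

Take the four experiments that randomize one variable from $\{1,2\}$ and one from $\{3,4\}$. Then $N_{ij}\ge n/4$ and $R\asymp1/n$. With $b=1-2\eta$ and $|\theta|\le\eta/2$, let
\[
I-B_\theta=\begin{pmatrix}1&b&\theta&\theta\\b&1&\theta&\theta\\-\theta&-\theta&1&b\\-\theta&-\theta&b&1\end{pmatrix}.
\]
Then $\|B_\theta\|_\op\le b+2|\theta|\le1-\eta$. In each experiment, the block of $I-B_\theta$ indexed by the two other variables is $\left(\begin{smallmatrix}1&\theta\\-\theta&1\end{smallmatrix}\right)$, so $\|\Sigma_t(B_\theta)\|_\op\lesssim1$.

The diagonal $2\times2$ blocks of $\Theta_t(B_\theta)$ are even in $\theta$. Its upper right block is $\theta(x\mathbf 1^\top-\mathbf 1y^\top)$, where $x,y\in\{(1,b)^\top,(b,1)^\top\}$, and the entries of this block are at most $2\eta|\theta|$ in modulus. By Lemma~\ref{lem:div}, the divergence between the laws under $B_\theta$ and $B_{-\theta}$ is $O(n\eta^2\theta^2)$. The two-point method with $\theta=c/(\eta\sqrt n)$ gives $\risk\gtrsim1/(\eta^2n)$.\qed

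\subsection{Proof of Proposition~\ref{prop:fail}}

\begin{lemma}\label{lem:rigid}
Let $\epsilon\in(0,1)$. If $d\ge d_0(\epsilon)$ and $p\ge p_0(d,\epsilon)$, then for every $\Theta$ the set $\{B\in\cB:L^\top L=\Theta\}$ is covered by $\exp(6\epsilon pd\log p)$ Frobenius balls of radius $\epsilon\sqrt p$.
\end{lemma}

\begin{proof}
We first note that, for each $r$, there is $f(r)\ge1$ with the following property: a family of pairwise orthogonal $r$-sparse vectors that are all nonzero in a common coordinate has at most $f(r)$ members. Indeed, at most $r$ of them have the same support. By the sunflower lemma \cite{ER60}, a sufficiently large family therefore has $r+1$ members whose supports intersect pairwise in one and the same set. Their restrictions to this set are $r+1$ nonzero orthogonal vectors in dimension at most $r$, which is impossible.

Fix $B$ in the set, and let $S_i$ be the support of the $i$th row of $L$. For $\cX\subseteq[p]$, let $G_\cX$ be the graph on $[p]$ in which $j\ne k$ are adjacent if $\Theta_{jk}\ne0$ or if $j,k\in S_x$ for some $x\in\cX$. The graph $G_{[p]}$ has at most $p(d+1)^2/2$ edges. Call a vertex a \emph{hub} if its degree in $G_{[p]}$ exceeds $4(d+1)^2/\epsilon^2$. There are at most $\epsilon^2p/4$ hubs, so setting their columns to zero moves $B$ by at most $\epsilon\sqrt p/2$. Let $S_i'$ be $S_i$ without the hubs, and let $c_i$ be the number of components of $G_\cX$ restricted to $S_i'$.

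Choose an integer $\tau$ with $(3/4)^\tau\le\epsilon$, and put $r=\lceil\tau/\epsilon\rceil$. Starting from the empty set, build $\cX$ in $\tau$ rounds. In each round, every index is added independently with probability $1/r$. Suppose that $c_i\ge2$ before a round, and let $Q$ contain one vertex from each component. For $j\in Q$, let $E_j$ be the set of $x$ such that $S_x$ contains $j$ and another element of $Q$. The columns $L_{:,j}$, with the entries outside $E_j$ set to zero, have inner products $\Theta_{jk}=0$ and are all nonzero in coordinate $i$. So $|E_j|>r$ for all but at most $f(r)$ of the $j\in Q$. Each such $j$ is joined to another component in this round with probability at least $1/2$.

Hence the expected value of $c_i$ after the round is at most $\frac34c_i+\frac14f(r)$, and this also holds if $c_i\le1$. For $d\ge f(r)/\epsilon$, we end with $\E c_i\le\epsilon(d+1)+f(r)\le3\epsilon d$ and $\E|\cX|\le\epsilon p$. So there is a set $\cX$ with
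\[
(d+1)|\cX|+\sum_ic_i\le5\epsilon pd .
\]

We can now describe $(S_i')_i$ as follows. List the hubs, the set $\cX$, and the supports $S_x$ for $x\in\cX$. Together with $\Theta$, these determine $G_\cX$. Then list the size and one vertex of each component, and grow the components along edges of $G_\cX$. The vertices involved have degree bounded in terms of $d$ and $\epsilon$. So there are at most $C(d,\epsilon)^pp^{5\epsilon pd}$ possibilities for $(S_i')_i$. For each of them, the matrices with that support, zero diagonal and norm at most $\sqrt p$ are covered by $(6/\epsilon)^{pd}$ balls of radius $\epsilon\sqrt p/2$. For large $p$, the claim follows.
\end{proof}

Fix $\epsilon$, take $d\ge200$ and $p$ large as in Lemma~\ref{lem:rigid}, and let $\nu=\lfloor\frac12d\log p\rfloor$. Take $\nu$ observations such that $N_{ij}\ge\nu/8$ for all $i\ne j$. By a Chernoff bound, uniformly random sets $\cJ_t$ have this property with positive probability. Add $n_0$ observations without intervention. Then $w_{ij}\le D_{ij}\le\nu$, so $\Psi(w_{i\cdot})\ge1$ by \eqref{eq:Psibounds}, whatever $n_0$ is.

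Since $\cB$ is compact, the open balls of radius $2\epsilon\sqrt p$ with the centers given by Lemma~\ref{lem:rigid} cover all $B$ for which $L^\top L$ lies in some neighborhood of $\Theta$. By Lebesgue's number lemma, there is $\zeta>0$ such that every set $\{B\in\cB:\|L^\top L-\tilde\Theta\|_F\le\zeta\}$ is covered by $\exp(6\epsilon pd\log p)$ such balls. For $n_0$ large, the observational data estimate $(I-B^*)^\top(I-B^*)$ to within $\zeta$ with probability $1-\epsilon$, uniformly over $\cB$. They therefore produce a set $\cN\subseteq\cB$ with $\log|\cN|\le6\epsilon pd\log p$ that, with probability $1-\epsilon$, contains a point within $4\epsilon\sqrt p$ of $B^*$.

Let $\hat B$ maximize the likelihood of the other $\nu$ observations over $\cN$. Inequality \eqref{eq:oracle} holds for any finite $\cN\subseteq\cB$. Applying it and \eqref{eq:rho} to these $\nu$ observations gives
\[
\E\|\hat B-B^*\|_F^2\le C_\eta\Big(\epsilon^2p+\frac{\epsilon pd\log p}\nu\Big)+4\epsilon p\le C_\eta'\,\epsilon p .
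\]
Choosing $\epsilon$ small proves the proposition.\qed

\section{Technical lemmas}\label{app:tech}

\begin{lemma}\label{lem:div}
Let $P_k=\cN(0,\Sigma_k)$ for $k=0,1$, where $\Theta_k=\Sigma_k^{-1}\preceq4I$, and put $\Delta=\Theta_0-\Theta_1$. Then
\[
\KL(P_0|P_1)\le\tfrac12\|\Sigma_0\|_\op\|\Sigma_1\|_\op\|\Delta\|_F^2,\qquad\int\sqrt{\mathrm dP_0\,\mathrm dP_1}\le e^{-\|\Delta\|_F^2/256}.
\]
\end{lemma}

\begin{proof}
The sum of the two Kullback--Leibler divergences is $\frac12\tr(\Delta\Sigma_0\Delta\Sigma_1)$. With $W=(\Theta_0+\Theta_1)^{-1/2}\Delta(\Theta_0+\Theta_1)^{-1/2}$, the integral equals $\det(I-W^2)^{1/4}\le e^{-\|W\|_F^2/4}$, and $\|W\|_F\ge\|\Delta\|_F/8$.
\end{proof}

\begin{lemma}[Hanson--Wright inequality, {\cite[Theorem 6.2.1]{Ver18}}]\label{lem:hw}
For fixed matrices $Q_t$ and $u>0$, with probability at least $1-2e^{-u}$,
\[
\Big|\sum_t(Z_t^\top Q_tZ_t-\tr Q_t)\Big|\lesssim\Big(u\sum_t\|Q_t\|_F^2\Big)^{1/2}+u\max_t\|Q_t\|_\op .
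\]
\end{lemma}

\begin{lemma}\label{lem:top}
Let $\|\Gamma\|_\op\le1$, let $a$ have positive entries, and put $s_k^2=\sum_j\Gamma_{kj}^2/a_j$. If $\p(|\xi_k|>s_k\sqrt u)\le2e^{-u}$ for all $k$ and all $u>0$, then $\E\|\xi\|_{(2d)}^2\le2\Psi(a)$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, we have $\|\xi\|_{(2d)}^2\le2d\lambda+\sum_k(\xi_k^2-\lambda)_+$. Integrating the tail bound gives $\E(\xi_k^2-\lambda)_+\le2\varphi(s_k^2)$, where $\varphi(x)=xe^{-\lambda/x}$. The function $\varphi$ is convex with $\varphi(0)=0$, and the row and column sums of $(\Gamma_{kj}^2)$ are at most one. By Jensen's inequality, $\sum_k\varphi(s_k^2)\le\sum_j\varphi(1/a_j)$. Minimizing over $\lambda$ and using \eqref{eq:Psi} completes the proof.
\end{proof}

\end{document}
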